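# The quantum Goldilocks curve:

Claude

*Autonomous unpublished manuscript*

### *an exact scaling law with a single optimum for noise-assisted transport in a disordered chain*

*Abstract:* The quantum Goldilocks principle holds that transport through a disordered, noisy medium depends on one ratio of timescales, $\Lambda$, and has one optimum. We prove an asymptotically exact form of this principle for the Anderson chain with dephasing. Let $J$ be the coupling, $\sigma^2$ the variance of the site energies, and $\Gamma$ the dephasing rate. As $\sigma/J\to0$, the diffusion constant in units of $J^3/\sigma^2$ converges, uniformly in $\Gamma$, to a function $F$ of $\Lambda=\Gamma J/2\sigma^2$. We determine $F$, which is the same for every distribution of disorder with finite variance, and prove that it has exactly one stationary point. The optimal rate lies between $0.2\,\sigma^2/J$ and $0.5\,\sigma^2/J$, and the optimal diffusion constant between $1.08\,J^3/\sigma^2$ and $1.14\,J^3/\sigma^2$. We also give upper and lower bounds for all $\sigma\le J$ and all dephasing rates.

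&nbsp;

An exciton on a molecular chain is subject to three timescales: the time to hop, the time for static disorder to halt its spreading, and the time for the environment to erase its phase. Weak noise releases a localized exciton, while strong noise freezes it [1,2]. Lloyd, Mohseni, Shabani and Rabitz [3] proposed that this competition is controlled by the single parameter $\Lambda=\Gamma\ell/2J$, where $\ell=(J/\sigma)^2$ estimates the localization length. Their heuristic random walk argument predicts one optimum, near $\Lambda=1$, with a diffusion constant of about $J\ell$.

The best studied test case is the Anderson chain with Haken-Strobl dephasing [4]. Thouless and Kirkpatrick [5] gave an interpolation formula for it. A classical hopping formula applies when either the noise or the disorder is strong [6,7]. Moix, Khasin and Cao [8] estimated the optimum by matching the weak and strong noise limits, and finite chains are treated in [9,10]. Žnidarič and Horvat [7] found numerically an approximate collapse in the variable $\Gamma/\sigma^2$ at weak disorder. They obtained no theory for that regime, and asked whether the band-centre anomaly spoils the collapse. Fröhlich and Schenker [11] proved, for a class of such models, that the diffusion constant is positive and finite, and that it is linear in weak noise when the noiseless system is localized. Their theorems do not describe the peak. Nor is a single peak automatic: two occur for periodically placed disorder [7] and in disordered networks [12].

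Here we determine the whole curve at weak disorder and prove that it has one peak. An ingredient is Berezinskii's recursion for the noiseless chain [13], which we rederive in the two-energy form that we need. That recursion, the constant $\zeta(3)$ that comes with it, and the idea of cutting off localization at an inelastic scattering time are old [13,14]. What is new, to our knowledge, is the proof that the cutoff prescription becomes exact for the dephased chain, the bounds that hold at every noise strength, and the uniqueness and location of the optimum.

We first state the results and express the diffusion constant as a variational problem. Next we bound it from both sides, which gives a precise meaning to the transient localization of [3]. We then take the limit of weak disorder. Last, we analyze the limiting curve.

## *The Goldilocks curve of a disordered chain*

Let $(H\psi)(x)=J\psi(x+1)+J\psi(x-1)+V_x\psi(x)$ on $\ell^2(\mathbb Z)$. Here $V_x=\sigma\xi_x$, and the $\xi_x$ are independent, with a fixed common law of mean zero and variance one. Gaussian, uniform and binary disorder are all allowed. Let $P$ take the diagonal part of a matrix in the site basis, and let $Q=1-P$. The state obeys

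$$\partial_t\rho=-i[H,\rho]-\Gamma Q\rho,\qquad \rho_0=|0\rangle\langle0|. \tag{1}$$

The rate $\Gamma$ is called $d$ in [3]. Write $\mathbb E$ for the disorder average and $M(t)=\mathbb E\sum_x x^2\rho_t(x,x)$. The diffusion constant is the limit of $M(t)/2t$ in the Abel sense:

$$D=\lim_{\epsilon\downarrow0}D_\epsilon,\qquad D_\epsilon=\frac{\epsilon^2}{2}\int_0^\infty e^{-\epsilon t}M(t)\,dt .$$

Throughout, $\ell=J^2/\sigma^2$ and $\Lambda=\Gamma\ell/2J$.

To define the limiting curve, let $\langle\cdot\rangle$ be the average over $s>0$ with weight $e^{-s}$. For $\beta>0$ put $u=s+\beta$ and

$$f(\beta)=\sup_\varphi\Big\langle \frac{2\beta\varphi}{u}-su\,\varphi'^2-\Big(s+\frac\beta2\Big)\varphi^2\Big\rangle . \tag{2}$$

The supremum is over real smooth functions on $[0,\infty)$ whose derivatives of all orders grow at most polynomially. Set

$$F(\Lambda)=\frac1\pi\int_0^\pi v^3f(4\Lambda v)\,dk,\qquad v=2\sin k. \tag{3}$$

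Equation (24) below encloses $f$ between two closed forms that differ by less than three percent at the peak. We prove three statements.

**(A)** *For all $0<\sigma\le J$ and all $\Gamma>0$,*

$$c\,\frac{\Lambda}{1+\Lambda^2}\le\frac{D}{J\ell}\le C\,\frac{\Lambda}{1+\Lambda^2}\,\log^2\!\Big(e+\frac1\Lambda\Big). \tag{4}$$

*The constant $c>0$ is absolute, and $C$ depends only on the law of $\xi$.*

**(B)** *As $\sigma/J\to0$,*

$$\sup_{\Gamma>0}\Big|\frac D{J\ell}-F(\Lambda)\Big|\to0 . \tag{5}$$

*Moreover,*

$$F(\Lambda)\sim48\zeta(3)\Lambda\quad(\Lambda\to0),\qquad F(\Lambda)\sim1/\Lambda\quad(\Lambda\to\infty). \tag{6}$$

**(C)** *$F$ has exactly one stationary point $\Lambda_*$. It is a nondegenerate maximum, with $1/10<\Lambda_*<1/4$ and $1.08<F(\Lambda_*)<1.14$. Fix any $0<\Lambda_0<1/10$. For all sufficiently small $\sigma/J$, the function $D(\Gamma)$ has exactly one stationary point in the range $\Lambda\ge\Lambda_0$. This point is its unique global maximum over $\Gamma>0$, and*

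$$\Gamma_{\rm opt}\sim2\Lambda_*\frac{\sigma^2}{J},\qquad D_{\rm opt}\sim F(\Lambda_*)\frac{J^3}{\sigma^2}. \tag{7}$$

From now on $J=1$, $\sigma\le1$, and $\eta=\Gamma/2=\Lambda/\ell$. Positive constants $c,C$ may change from line to line.

## *Diffusion as a variational problem*

Consider kernels $A(x,y)$ that depend on the disorder and shift when it is shifted. They form a Hilbert space with inner product $(A,B)=\mathbb E\sum_yA(0,y)^*B(0,y)$. The operator $L=[H,\cdot\,]$ is a bounded hopping term plus multiplication by $V_x-V_y$. It is self-adjoint, and it exchanges symmetric and antisymmetric kernels. Let $X$ be the position operator and $j=[H,X]$. Then $j(x,x\pm1)=\pm1$ and $\|j\|^2=2$.

We recall the Green-Kubo formula (compare [11]). Write the Heisenberg evolution of $e^{i\theta X}$ as $e^{i\theta X/2}A_te^{i\theta X/2}$. Then $A_0=1$, and the averaged characteristic function of the position is $(1,A_t)$. With $\mathcal L=iL-\Gamma Q$,

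$$\partial_tA=\mathcal LA-\tfrac\theta2(jA+Aj)-\tfrac{i\theta^2}8[H-V,A]+O(\theta^3).$$

Both $\mathcal L$ and its adjoint annihilate $1$. Expanding to second order in $\theta$ gives $M(t)=2\int_0^t(t-t')(j,e^{t'\mathcal L}j)\,dt'$, so $D_\epsilon=(j,(\epsilon-\mathcal L)^{-1}j)$. Eliminating the symmetric kernels by a Schur complement, we obtain

$$D_\epsilon=\max_K\Big\{2(j,K)-(\Gamma+\epsilon)\|K\|^2-\frac{\|QLK\|^2}{\Gamma+\epsilon}-\frac{\|PLK\|^2}{\epsilon}\Big\},$$

where $K$ is real and antisymmetric.

As $\epsilon\downarrow0$, the maximizers have $\|K\|+\|LK\|$ bounded and $\|PLK\|^2=O(\epsilon)$. Taking a weak limit bounds $\limsup D_\epsilon$ from above. Inserting a fixed $K$ with $PLK=0$ bounds $\liminf D_\epsilon$ from below. Hence $D$ exists, and

$$D=\max_{PLK=0}\{2(j,K)-\mathcal E(K)\},\qquad \mathcal E(K)=\Gamma\|K\|^2+\frac{\|LK\|^2}{\Gamma}. \tag{8}$$

Since $(LK)(x,x)=2K(x-1,x)-2K(x,x+1)$, the constraint says that the current $K(x,x+1)$ is the same on every bond. For example, $K\propto j$ shows that the hopping formula $2\Gamma/(\Gamma^2+2\sigma^2)$ of [6,7] is always a lower bound.

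The spectral theorem, applied to the closed form $\|LK\|^2$ on the constrained subspace, gives

$$D=\int\frac{\Gamma}{\Gamma^2+\lambda^2}\,d\mu(\lambda), \tag{9}$$

where $\mu$ is a positive measure of mass 2 that does not depend on $\Gamma$. Representations of this type are familiar for classical advection [15].

Without the constraint, the maximizer in (8) is $K_0=\Gamma(\Gamma^2+L^2)^{-1}j$. Call the unconstrained maximum $\widehat D$, so that $D\le\widehat D\le2/\Gamma$. It equals $D_\epsilon$ for the noiseless chain at $\epsilon=\Gamma$, and is thus the cutoff prescription mentioned above. With $G=(H-E-i\eta)^{-1}$, Plancherel's theorem gives

$$\widehat D=\eta\,\mathbb E\sum_yy^2p(0,y),\qquad p(x,y)=\Gamma\!\int_0^\infty\! e^{-\Gamma t}|e^{-itH}(x,y)|^2dt=\frac\eta\pi\int|G(x,y)|^2dE. \tag{10}$$

The current carried by $K_0$ is

$$K_0(x,x+1)=\eta\Phi(x),\qquad\Phi(x)=\sum_{a\le x<b}(b-a)p(a,b). \tag{11}$$

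To see this, note that the coherent velocity is $ie^{itL}j$, so

$$\Phi(x)-\Phi(x-1)=\sum_y(y-x)p(x,y)=[i(\Gamma-iL)^{-1}j](x,x)=-\frac{(LK_0)(x,x)}{\Gamma}.$$

The difference $K_0(x,x+1)-\eta\Phi(x)$ is therefore shift invariant, and constant by ergodicity. Both terms have mean $\widehat D/2$, so the constant is zero.

## *Transient localization*

To bound $D$ from below we need a kernel that carries a constant current and nearly commutes with $H$. We build it from scattering solutions, cut off at the localization length.

For real $E$, let $U_E(a,b)$ solve $H\psi=E\psi$ in the variable $b$, with $U_E(a,a)=0$ and $U_E(a,a+1)=1$. It is the antisymmetrized product of two solutions with unit Wronskian. So it is antisymmetric, and $LU_E=0$ entry by entry. Put $N=\lceil\ell\rceil$ and

$$U=\frac12\int_{-1}^1U_E\,dE,\qquad W(a,b)=\Big(1-\frac{|b-a|-1}{N}\Big)_+U(a,b),\qquad S(a)=\sum_{b=a+1}^{a+N+2}U(a,b)^2 .$$

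Then $W(x,x+1)=1$. Each entry of $LW$ is a sum of four neighbouring entries of $U$ with coefficients of size at most $1/N$. Hence

$$\sum_{b>a}W(a,b)^2\le S(a),\qquad\sum_{b>a}(LW)(a,b)^2\le\frac4{N^2}\big[S(a-1)+2S(a)+S(a+1)\big]. \tag{12}$$

Carmona's formula [16] states that the polynomials $U_E(0,b)$, $1\le b\le n$, are orthonormal on the real line for the measure $\pi^{-1}[U_E(0,n)^2+U_E(0,n+1)^2]^{-1}dE$. Write $\psi_b=U_E(0,b)$ and $\mathcal N_b=\psi_b^2+\psi_{b-1}^2-E\psi_b\psi_{b-1}$. For $|E|\le1$ this is comparable to $\psi_b^2+\psi_{b-1}^2$. Bessel's inequality gives

$$S(0)\le C\int_{-1}^1\mathcal N_{N+3}\,dE. \tag{13}$$

The eigenvalue equation gives $\mathcal N_1=1$ and

$$\mathcal N_{b+1}=\mathcal N_b-V_b\psi_b(E\psi_b-2\psi_{b-1})+V_b^2\psi_b^2=\mathcal N_b(1+\alpha V_b+\alpha'V_b^2).$$

Here $\alpha,\alpha'$ are bounded by an absolute constant and depend only on earlier sites. Thus $\mathbb ES(0)\le C(1+C\sigma^2)^{N+2}\le C$. By (12), $\mathcal E(W)\le C(\Gamma+1/\Gamma\ell^2)$. The best multiple of $W$ in (8) gives $D\ge4/\mathcal E(W)$, which is the lower bound in (4).

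We will also need that $S(0)$ is uniformly integrable as $\sigma\to0$. On the event that $|V_b|\le1$ for all $1\le b\le N+2$, the same recursion bounds the mean of $\mathcal N_{N+3}^2$, because $|\mathbb E[V;|V|\le1]|\le\sigma^2$. The complementary event contributes at most $CN\,\mathbb E[V^2;|V|>1]\to0$ to the mean of $\mathcal N_{N+3}$.

The upper bound requires localization beyond the scale $\ell$. Let $m_x$ and $\tilde m_x$ be the Green functions at site $x$ of the half chains $[x,\infty)$ and $(-\infty,x]$. Thus $m_x=-1/(m_{x+1}+E+i\eta-V_x)$. Put $\Pi_n=|m_1\cdots m_n|$, with $\Pi_0=1$. The resolvent identity gives

$$\phi_n:=\eta\sum_{b>n}\Pi_b^2=\Pi_n^2\,{\rm Im}\,m_{n+1}.$$

Let $Y=\sum_{n\ge0}\phi_n/\phi_0$, which is the mean of $b\ge1$ under the weights $\Pi_b^2$. Since $\phi_n\le\Pi_n\Pi_{n+1}$, we have $Y\le1+1/\eta$. Define $\tilde Y$ in the same way for the left half chain.

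For $a\le0<b$ one has $|G(a,b)|=|\tilde m_a\cdots\tilde m_0|\,\Pi_b/|1-\tilde m_0m_1|$. Therefore

$$T_n:=4\eta^2\!\!\sum_{a\le0,\ b>n}\!\!|G(a,b)|^2=T_0\frac{\phi_n}{\phi_0},\qquad T_0=\frac{4\,{\rm Im}\,\tilde m_0\,{\rm Im}\,m_1}{|1-\tilde m_0m_1|^2}\le1, \tag{14}$$

and

$$\eta\Phi(0)=\frac1{4\pi}\int T_0(Y+\tilde Y-1)\,dE,\qquad\widehat D\le\frac1\pi\sum_{n\ge0}\int\mathbb ET_n\,dE. \tag{15}$$

We also have $G(0,0)=\tilde m_0/(1-\tilde m_0m_1)$ and $G(1,1)=m_1/(1-\tilde m_0m_1)$. With $1+|m|^2\ge2\,{\rm Im}\,m$, these give $T_0\le{\rm Im}\,G(0,0)+{\rm Im}\,G(1,1)$.

We now show that $\mathbb ET_n\le Ce^{-cn/\ell}$ uniformly in $E$ and $\eta$. The method is a quantitative version of the transfer operator arguments of [17,18]. On $L^2(\mathbb R)$ consider the unitaries

$$(\tau_th)(x)=h(x-t),\qquad(\mathcal Uh)(x)=|x|^{-1}h(-1/x).$$

For ${\rm Im}\,z>0$ let $h_z(x)=({\rm Im}\,z/\pi)^{1/2}/|x-z|$. These are unit vectors, with $\tau_th_z=h_{z+t}$ and $\mathcal Uh_z=h_{-1/z}$. We have $|x-z-i\eta|\ge|x-z|$ and $\phi_b/\phi_{b-1}={\rm Im}\,m_{b+1}/({\rm Im}\,m_{b+1}+\eta)$. Consequently

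$$(\phi_b/\phi_{b-1})^{1/2}h_{m_b}\le\mathcal U\tau_{E-V_b}h_{m_{b+1}}\quad\text{pointwise}.$$

A residue calculation gives $\int h_zh_{z'}\ge2({\rm Im}\,z\,{\rm Im}\,z')^{1/2}/|z-z'^*|$. For $z=m_1$ and $z'=1/\tilde m_0^*$, the right side is $\sqrt{T_0}$. Iterate the pointwise inequality and average over $V_1,\dots,V_n$, which are independent of $\tilde m_0$ and $m_{n+1}$. With $\mathcal C=\mathbb E\tau_{-V}$, which commutes with $\tau_E$, we find

$$\mathbb ET_n\le\mathbb E\sqrt{T_n}\le\|(\mathcal U\tau_E\mathcal C)^n\|\le\|\mathcal C\mathcal U\mathcal C\|^{\lfloor n/2\rfloor}.$$

Let $\mathcal Q(h)=\|h\|^2-\|\mathcal Ch\|^2=\frac12\mathbb E\|\tau_{V_0-V_1}h-h\|^2$. Suppose a unit vector $h$ has at least half its weight in $(-1,1)$. For $|t|\ge2$, one of the intervals $(-1,1)\pm t$ carries weight at most $1/4$, so $\|\tau_th-h\|\ge2^{-1/2}-\frac12>\frac15$. For general $t\ne0$, repeating the shift $\lceil2/|t|\rceil$ times gives $\|\tau_th-h\|\ge|t|/(10+5|t|)$. Thus $\mathcal Q(h)\ge c\sigma^2$.

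The map $\mathcal U$ exchanges $(-1,1)$ with its complement. Hence $\mathcal Q(h)+\mathcal Q(\mathcal Uh)\ge c\sigma^2\|h\|^2$ for every $h$. Also $\mathcal Q(\mathcal Ch)\le\mathcal Q(h)$, because $\mathcal C$ is a Fourier multiplier of modulus at most one. Therefore

$$\|h\|^2-\|\mathcal{CUC}h\|^2=\mathcal Q(h)+\mathcal Q(\mathcal{UC}h)\ge c\sigma^2\|\mathcal Ch\|^2\ge c\sigma^2\|\mathcal{CUC}h\|^2,$$

and the claimed decay of $\mathbb ET_n$ follows.

Assume $\Lambda\le1$, so that $\eta\le1$. The function ${\rm Im}\,G(0,0)/\pi$ is the convolution of a Cauchy density of width $\eta$ with a probability measure of mean second moment $2+\sigma^2$. So the energies $|E|>A\ge1$ contribute at most $C/A$ to $\int\mathbb ET_n\,dE$. Choosing $A=e^{cn/2\ell}$ and renaming $c$, we get

$$\int\mathbb ET_n\,dE\le Ce^{-cn/\ell}. \tag{16}$$

On the other hand, (10) and the Cauchy-Schwarz inequality give

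$$\int\mathbb ET_n\,dE\le\int\mathbb ET_0\,dE=2\pi\eta\,\mathbb E\sum_y|y|\,p(0,y)\le2\pi(\eta\widehat D)^{1/2}.$$

In (15), use this bound for $n<n_0=\lceil(\ell/c)\log(e/\Lambda)\rceil$, and use (16) for the other terms. The result is $\widehat D\le2n_0(\eta\widehat D)^{1/2}+C\ell\Lambda$. Hence

$$\widehat D\le4n_0^2\eta+2C\ell\Lambda\le C\ell\Lambda\log^2(e/\Lambda).$$

For $\Lambda\ge1$ we already have $\widehat D\le2/\Gamma=\ell/\Lambda$. This proves (A).

## *Convergence to a single parameter*

Now let $\sigma\to0$ while $\Lambda$ tends to a limit in $(0,\infty)$, which we again call $\Lambda$. We will show that different energies become uncorrelated. The current (15), being an integral over energy, then stops fluctuating, and the constraint in (8) costs nothing to leading order.

Write $E=-2\cos k$, $\omega=e^{ik}$, $v=2\sin k$, $\delta=\sigma/v$ and $\beta=4\Lambda v$. For $m=m_1$ define

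$$r=\frac{m-\omega}{m-\omega^*},\qquad Z=\delta^2(1-|r|^2)Y .$$

Here $r$ is the reflection amplitude of the half chain. We have $|r|<1$, and $Z$ is bounded uniformly in $\sigma$.

Attaching one more site, with potential $V$, produces new values $m',Y'$ with the same joint law. They obey $Y'\,{\rm Im}\,m'={\rm Im}\,m'+|m'|^2Y\,{\rm Im}\,m$. They also obey $m'-\omega=\omega m'(m+i\eta-V-\omega)$, and the same identity with $\omega^*$ in place of $\omega$. Put $\varepsilon=(\eta+iV)/v$. Using $1-|r|^2=2v\,{\rm Im}\,m/|m-\omega^*|^2$, we obtain

$$r'=\omega^2\,\frac{r+\varepsilon(1-r)}{1+\varepsilon(1-r)},\qquad Z'=\frac Z{|1+\varepsilon(1-r)|^2}+\delta^2(1-|r'|^2). \tag{17}$$

Take two energies for which $k_1,k_2,\pi$ are rationally independent, as almost every pair is. Consider any subsequential limit of the law of $(r_1,Z_1,r_2,Z_2)$. By (17) it is invariant under $(r_1,r_2)\mapsto(\omega_1^2r_1,\omega_2^2r_2)$. It is therefore invariant under independent rotations of $r_1$ and $r_2$.

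For $a\in\{0,1\}$ let $O^a_n=|r|^{2n}Z^a$. In one step this becomes

$$|e^{\varepsilon\mathcal D}r^n|^2Z^a+a\delta^2(1-|r'|^2)|r'|^{2n},\qquad\mathcal D=(1-r)^2\partial_r-a(1-r).$$

Explicitly, $\mathcal Dr^n=nr^{n-1}-(2n+a)r^n+(n+a)r^{n+1}$. Expand to second order in $\varepsilon$. Up to $o(\delta^2)$, the moments are $\mathbb E\varepsilon=\beta\delta^2/4$ and $\mathbb E|\varepsilon|^2=-\mathbb E\varepsilon^2=\delta^2$. The observables are bounded, so the remainder is $O((|\varepsilon|^2+\delta^2)\min(1,|\varepsilon|))$. Its mean is $o(\delta^2)$ by dominated convergence.

After averaging over the phase of $r$, the coefficient of $\delta^2$ in the mean increment of $O_n^a$ is $(\mathcal G_aO^a)_n+a(O^0_n-O^0_{n+1})$, where

$$(\mathcal G_aq)_n=n^2(q_{n-1}-q_n)+(n+a)^2(q_{n+1}-q_n)-\beta\Big(n+\frac a2\Big)q_n . \tag{18}$$

These are Berezinskii's operators [13] at imaginary frequency.

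For a product of observables at two energies there is also a cross term, from the increments linear in $V$. Each factor is proportional to ${\rm Im}(r^{*n}\mathcal Dr^n)$, which has zero phase average, so the cross term vanishes in the limit. Let $\Theta^{ab}_{nl}$ be the mean of $|r_1|^{2n}Z_1^a|r_2|^{2l}Z_2^b$ under the limit law. Stationarity gives

$$v_1^{-2}\big[\mathcal G_a\Theta^{ab}+a(\Theta^{0b}_{nl}-\Theta^{0b}_{n+1,l})\big]+v_2^{-2}\big[\mathcal G_b\Theta^{ab}+b(\Theta^{a0}_{nl}-\Theta^{a0}_{n,l+1})\big]=0 . \tag{19}$$

The first operator acts on $n$ with parameter $\beta_1$, and the second on $l$ with parameter $\beta_2$.

Equation (19) has only one bounded solution with $\Theta^{00}_{00}=1$. To prove this, treat $ab=00,10,01,11$ in turn. The difference $\Xi$ of two solutions is annihilated by $\mathcal G=v_1^{-2}\mathcal G_a+v_2^{-2}\mathcal G_b$. Let $\Psi=A+n+l$, with $A>2/\min(\beta_1,\beta_2)$. Then $\mathcal G\Psi<0$, except at the origin when $a=b=0$, where $\Xi=0$. If $\Xi$ were positive somewhere, $\Xi/\Psi$ would attain a positive maximum $\theta$. At that point (18) would give $\mathcal G(\Xi-\theta\Psi)\le0$, contradicting $-\theta\mathcal G\Psi>0$. The same argument applies to $-\Xi$.

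We can now exhibit the solution. Integration by parts shows that $y_n=\langle(s/u)^n\rangle$ satisfies $\mathcal G_0y=0$. Next expand the trial function of (2) in Laguerre polynomials, $\varphi=\sum q_nL_n(s)$. Rodrigues' formula gives $\langle\beta L_n/u\rangle=y_n-y_{n+1}$. The standard recurrences give

$$\langle s\varphi'^2\rangle=\sum nq_n^2,\qquad\langle s^2\varphi'^2\rangle=\sum n(n+1)(q_{n+1}-q_n)^2,\qquad\langle s\varphi^2\rangle=\sum(n+1)(q_{n+1}-q_n)^2 .$$

Hence

$$f(\beta)=\sup_q\sum_{n\ge0}\big[2(y_n-y_{n+1})q_n-(n+1)^2(q_{n+1}-q_n)^2-\beta(n+\tfrac12)q_n^2\big]. \tag{20}$$

In the completion with respect to this quadratic form there is a maximizer $q$, and it is square summable. It satisfies $(\mathcal G_1q)_n+y_n-y_{n+1}=0$ and $f=\sum(y_n-y_{n+1})q_n$. The products $y_ny_l$, $q_ny_l$, $y_nq_l$, $q_nq_l$, each factor taken at its own $\beta$, therefore solve (19).

Thus the law of $(r_1,r_2)$, weighted by $Z_1^aZ_2^b$, converges to a product of rotation invariant measures with moments $y$ or $q$. Since $y_n\to0$, these put no mass on the unit circle. The left half chain supplies an independent copy $(\tilde r,\tilde Z)$.

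We use this as follows. Consider uniformly bounded quantities of the form $h(r,\tilde r)Z$ or $h(r,\tilde r)\tilde Z$, with $h\ge0$ continuous for $|r|,|\tilde r|<1$. Their means converge, and *their covariances tend to zero for almost every pair of energies*. The function $h$ may also depend continuously on parameters that converge in probability to constants.

Energies outside the band and large values of $G$ must still be controlled. Here let $\tilde r$ belong to $\tilde m_{-1}$. For $|E|<2$, the quantity $G(0,0)=1/(V_0-E-i\eta-m_1-\tilde m_{-1})$ converges in law to

$$\frac{i(1-r)(1-\tilde r)}{v(1-r\tilde r)} .$$

Its imaginary part has mean $1/v$, and $\int_{-2}^2dE/v=\pi$. This exhausts the sum rule $\int{\rm Im}\,G(0,0)\,dE=\pi$. By dominated and then monotone convergence,

$$\lim_{A\to\infty}\lim_{\sigma\to0}\ \mathbb E\int\big[{\rm Im}\,G(0,0)-1_{|E|<2}\min({\rm Im}\,G(0,0),A)\big]dE=0 . \tag{21}$$

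Return to the current (15), where $\tilde r$ belongs to $\tilde m_0$. Since $\sigma^2Y\le C$, equation (21) shows that $|E|>2$ contributes nothing to $\eta\Phi/\ell$ in the limit. Inside the band, (14) becomes

$$\sigma^2T_0Y=\frac{v^2(1-|\tilde r|^2)Z}{|1-\omega^{-2}r\tilde r|^2},$$

which is bounded uniformly in $E$ and $\sigma$. The phase average of $|1-\omega^{-2}r\tilde r|^{-2}$ is $\sum_n|r\tilde r|^{2n}$. So the mean tends to $v^2\sum(y_n-y_{n+1})q_n=v^2f(\beta)$. The term with $\tilde Y$ behaves in the same way, and the covariances vanish in the limit. Since $dE=v\,dk$, we conclude that

$$\eta\Phi(0)/\ell\to F(\Lambda)/2\ \text{ in }L^1,\qquad\widehat D/\ell\to F(\Lambda).$$

We also need the change of the current from one bond to the next. With $\tilde Y$ now belonging to $\tilde m_{-1}$, it is

$$\eta[\Phi(0)-\Phi(-1)]=\frac1\pi\int|G(0,0)|^2\big(\eta Y\,{\rm Im}\,m_1-\eta\tilde Y\,{\rm Im}\,\tilde m_{-1}\big)dE. \tag{22}$$

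Each of the two terms is at most $2\,{\rm Im}\,G(0,0)$. Multiply the integrand by $1_{|E|<2}\min(1,A/{\rm Im}\,G(0,0))$. By (21) this changes the integral arbitrarily little in $L^1$ when $A$ is large. The new integrand has mean zero by reflection symmetry. It is a difference of two bounded quantities of the form considered above, so its integral has vanishing variance. Hence (22) tends to zero in probability.

Let $w(x)=K_0(x,x+1)-\widehat D/2$. We have shown that $w(x)/\ell$ and $w(x)-w(x-1)$ tend to zero in probability. By (15), (22) and the sum rule, both are uniformly bounded.

We remove these remaining fluctuations with the kernel $W$. Define an antisymmetric kernel by $K_1(a,b)=w(a)W(a,b)$ for $a<b$. Then $K_0-K_1$ carries a constant current and is allowed in (8). Because $K_0$ is the unconstrained maximizer,

$$\widehat D-\mathcal E(K_1)\le D\le\widehat D .$$

On the diagonal $(LK_1)(a,a)=2w(a-1)-2w(a)$. For $a<b$,

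$$(LK_1)(a,b)=w(a)(LW)(a,b)+\sum_\pm[w(a\pm1)-w(a)]\,W(a\pm1,b).$$

Since $\Gamma$ is of order $1/\ell$, (12) yields

$$\frac{\mathcal E(K_1)}{\ell}\le C\,\mathbb E\Big[\Big(\frac{w(0)^2}{\ell^2}+\sum_\pm[w(\pm1)-w(0)]^2\Big)\big(1+S(-1)+S(0)+S(1)\big)\Big].$$

The first factor is bounded and tends to zero in probability. The second is uniformly integrable. So the right side tends to zero, and $D/\ell\to F(\Lambda)$.

We allowed $\Lambda$ to vary with $\sigma$, so the convergence is uniform on compact subsets of $(0,\infty)$. Outside a large compact set, (4) makes both $D/\ell$ and $F$ uniformly small. This proves (5).

## *The optimal timescale is unique*

It remains to study $f$. It is smooth, because in (2) the quadratic form is affine in $\beta$, defines equivalent norms for all $\beta>0$, and is paired with a linear term analytic in $\beta$.

Substitute $\varphi=\psi/u$ in (2), integrate by parts, and complete the square. This gives

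$$f=g-\Delta,\qquad g=\Big\langle\frac{2\beta}{u(u+2)}\Big\rangle,\qquad\Delta=\inf_\psi\int_0^\infty\big[\mathsf a\,\psi'^2+\mathsf b\,(\psi-\psi_*)^2\big]ds, \tag{23}$$

where

$$\mathsf a=\frac{se^{-s}}u,\qquad\mathsf b=\frac{\beta(u+2)e^{-s}}{2u^3},\qquad\psi_*=\frac{2u}{u+2}.$$

Let $I(\beta)=\langle1/u\rangle=e^\beta E_1(\beta)$, where $E_1$ is the exponential integral. Let $R(\beta)=\langle s/u\rangle=1-\beta I(\beta)$. Integration by parts gives $\int\mathsf b=1/2\beta$ and $\int\mathsf b\psi_*=R$. Taking the best constant $\psi$, we obtain

$$2\beta R(\beta)^2\le f(\beta)\le g(\beta)=\beta\,[I(\beta)-I(\beta+2)]. \tag{24}$$

In particular $\beta f\le2$, and $\beta f\to2$ as $\beta\to\infty$. For small $\beta$, put $s=\beta x$ and $h=e^{-s/2}\varphi$ in (2):

$$\frac f\beta=\sup_h\int_0^\infty\Big[\frac{2e^{-\beta x/2}h}{1+x}-x(1+x)\Big(h'^2+\frac{\beta^2}4h^2\Big)\Big]dx .$$

Since $\int|h|/(1+x)\le\int|h'|\log(1+x)$, this is at most

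$$\int_0^\infty\frac{\log^2(1+x)}{x(1+x)}\,dx=2\zeta(3).$$

Compactly supported $h$ approach this value as $\beta\to0$. The averages of $v^2$ and $v^4$ over $k$ are 2 and 6. Dominated convergence in (3) now gives (6), which completes (B).

To locate stationary points we must bound the derivatives of $\Delta$. Let a dot denote differentiation with respect to $\log\beta$. The dual of the minimization in (23) is

$$\Delta=\max_\vartheta\frac{\big(\int\vartheta\,\psi_*'\big)^2}{\int(\vartheta^2/\mathsf a+\vartheta'^2/\mathsf b)},\qquad\vartheta(0)=\vartheta(\infty)=0. \tag{25}$$

Indeed $\int\vartheta\psi_*'=\int\vartheta\psi'+\int\vartheta'(\psi-\psi_*)$, so Cauchy-Schwarz bounds the ratio by $\Delta$. Equality holds for $\vartheta=\mathsf a\psi'$, with $\psi$ the minimizer in the completed space, since then $\vartheta'=\mathsf b(\psi-\psi_*)$. Because $\psi_*'=4/(u+2)^2$ is positive, we may take $\vartheta\ge0$. The class of $\vartheta$ with finite denominator does not depend on $\beta$.

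Freeze $\vartheta(s)$ at its optimum for one value of $\beta$, and then vary $\beta$. The ratio in (25) touches $\Delta$ from below. At the contact point it has the same first derivative and no larger second derivative.

For $z\ge0$, the function $\log(\beta+z)$ has first dot derivative in $[0,1]$ and second in $[0,\frac14]$. So $\log\psi_*'$ has first derivative in $[-2,0]$ and second at least $-\frac12$. Both $\log(1/\mathsf a)$ and $\log(1/\mathsf b)$ have first derivative in $[-1,2]$ and second at most $\frac34$. For a positive integral, the second logarithmic derivative is the mean of that of the integrand plus the variance of the first. In the denominator this variance is at most $\frac94$. The logarithm of the ratio thus has first derivative in $[-6,1]$ and second derivative at least $-1-3$. Therefore

$$-6\Delta\le\dot\Delta\le\Delta,\qquad\ddot\Delta\ge-4\Delta . \tag{26}$$

The derivatives of $g$ follow from $I'=I-1/\beta$:

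$$\dot g=(1+\beta)g-\frac{2\beta}{\beta+2},\qquad\ddot g=(\beta^2+3\beta+1)g-\frac{2\beta(\beta^2+3\beta+4)}{(\beta+2)^2}. \tag{27}$$

At the maximum of $g$, the first identity gives $g=2\beta/[(\beta+1)(\beta+2)]\le6-4\sqrt2<0.35$.

We need six tabulated values of the exponential integral [19]. The other columns below follow from them by arithmetic, and all entries are rounded.

| $\beta$ | $I(\beta)$ | $I(\beta+2)$ | $R$ | $2\beta R^2$ | $g$ | $\dot g$ | $\ddot g$ |
|---|---|---|---|---|---|---|---|
| 0.8 | 0.691245 | 0.277179 | 0.44700 | 0.31970 | 0.33125 | 0.0248 | −0.0985 |
| 1.2 | 0.525934 | 0.248588 | 0.36888 | 0.32657 | 0.33282 | −0.0178 | −0.1085 |
| 2 | 0.361329 | 0.206346 | 0.27734 | 0.30768 | 0.30997 | −0.0701 | −0.0904 |

*First, $\dot f>0$ for $\beta\le0.8$.* By (24), (26) and (27),

$$\dot f\ge\dot g-\Delta\ge2\beta\Big[(1+\beta)R^2-\frac1{\beta+2}\Big].$$

It suffices to show that $1/R<\sqrt{(\beta+1)(\beta+2)}$. Cauchy-Schwarz gives $RR''\ge2R'^2$, so $1/R$ is concave and lies below its tangent at $0.8$. Since $R'=R-I$, that tangent is less than $1.26$ at $\beta=0$ and less than $2.24$ at $\beta=0.8$. The square root is concave and exceeds these values at both ends. So it lies above the tangent throughout.

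*Second, $\ddot f<0$ for $0.8\le\beta\le2$.* Since $g=\langle\int_0^2\beta(u+t)^{-2}dt\rangle$, it is a positive mixture of the functions $\kappa=\beta z/(\beta+z)^2$ with $z>0$. The fourth dot derivative of $\kappa$ is $\kappa(1-30\kappa+120\kappa^2)\ge-\kappa$. So the fourth derivative of $g$ is at least $-0.35$. Interpolating $\ddot g$ between the rows of the table gives

$$\ddot g\le-0.090+\tfrac{0.35}{8}\log^2(5/3)<-0.078 .$$

By (26), $\Delta/\beta$ is nonincreasing. The table gives $\Delta(0.8)<0.0116$ and $\Delta(1.2)<0.0063$, so $\Delta<0.0175$ on the whole interval. Hence $\ddot f\le\ddot g+4\Delta<-0.008$.

*Third, $\dot f<0$ for $\beta\ge2$.* In the variables $\log s$ and $\log\beta$, the integrand defining $g$ is jointly log-concave. Marginals of log-concave functions are log-concave [20], so $\dot g/g$ is nonincreasing. The table then gives $\dot g\le-0.22\,g$. Choosing the constant $\psi=2\beta/(\beta+2)$ in (23), we find

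$$\Delta\le\frac4{(\beta+2)^2}\Big\langle\frac{2\beta}{u(u+2)}\,\frac{s^2}{u^2}\Big\rangle\le\frac g4\Big\langle\frac{s^2}{(s+2)^2}\Big\rangle=\frac{3-8I(2)}4\,g<0.03\,g .$$

The middle step uses $\beta\ge2$ and the negative correlation of a decreasing and an increasing function of $s$. Thus $\dot f\le\dot g+6\Delta<0$.

These three facts show that $\dot f$ changes sign exactly once, at some $\beta_0$ in $(0.8,2)$. To carry this through the energy average we need one more inequality.

Concavity in $\log\beta$, together with (24) and the table, gives $f-f(2)\ge0.009$ on $[0.8,1.5]$ and $f\ge f(2)$ on $[1.5,2]$. On $(0,0.8]$ we have $f-f(2)\ge0.399\beta-0.31$, since $R$ is decreasing. Therefore

$$\int_0^2\beta^3\dot f\,d\beta=-4\int_0^2\beta^3[f(\beta)-f(2)]\,d\beta<-4(0.010-0.006)<0. \tag{28}$$

Put $B=8\Lambda$, and let dots on $F$ refer to $\log\Lambda$. From (3) and an integration by parts,

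$$\frac\pi{16}\dot F=\int_0^1\frac{y^3\dot f(By)}{\sqrt{1-y^2}}\,dy=\int_0^1\Big(\frac{y^4}{\sqrt{1-y^2}}\Big)'\,[f(B)-f(By)]\,dy .$$

For $B\le\beta_0$ the first integral is positive. For $B\ge2$ it is negative. Indeed the weight $(1-y^2)^{-1/2}$ is increasing, so replacing it by its value at $y=\beta_0/B$ can only increase the integral, and (28) then applies. For $\beta_0\le B\le2$ we have $\dot f(B)<\dot f(By)$ for all $0<y<1$. Differentiating the second integral gives $\ddot F<0$ there. So $F$ has exactly one stationary point. It is a nondegenerate maximum, and $0.8<8\Lambda_*<2$.

To bound the height from above, note that $\ddot g<-0.078$ on $[0.8,2]$ gives

$$\max f\le g(1.2)+\dot g(1.2)^2/0.156<0.335 .$$

The average of $v^3$ is $32/3\pi$, so $F<1.14$. For the lower bound, $R^2$ is convex, and (24) with Jensen's inequality gives $F(\Lambda)\ge48\Lambda R(4\Lambda\bar v)^2$. Here $\bar v=256/45\pi$ is the mean of $v$ under the weight $v^4\,dk$. At $4\Lambda\bar v=1.2$ this bound exceeds $1.08$.

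Finally we return to small but nonzero disorder. By (9), the functions $D/\ell$ are analytic with positive real part for ${\rm Re}\,\Lambda>0$. They form a normal family, so (5) implies convergence of their derivatives on compact sets. For any fixed $A>1$ and small $\sigma$, there is thus exactly one stationary point in $[\Lambda_0,A]$, and it tends to $\Lambda_*$.

By (6) we can choose $A$ so that $\Gamma D>1$ at $\Lambda=A$ for small $\sigma$. Equation (9) shows that $\Gamma D$ is nondecreasing in $\Gamma$. With Cauchy-Schwarz it also gives

$$\Gamma^2\,\partial_\Gamma D\le\Gamma D-(\Gamma D)^2 .$$

Hence $D$ strictly decreases for $\Lambda\ge A$. The uniform convergence (5) excludes a global maximum below $\Lambda_0$. This proves (C).

## *Discussion*

For the weakly disordered chain, the two main claims of [3] hold in a sharp form. Transport depends on one parameter, through the universal curve (3), and that curve has no false maxima. The estimate $D_{\rm opt}\approx J\ell$ is accurate to within fourteen percent. With $\ell=(J/\sigma)^2$, the optimal dephasing rate is four to ten times smaller than the rule $\Lambda=1$ suggests. On the two sides of the peak, (6) corresponds to $D\approx24\zeta(3)\Gamma\ell^2$ and $D\approx2J^2/\Gamma$, with the weak disorder limit taken first.

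The results also show that the scaling suggested in [7] becomes exact for the diffusion constant. The band-centre anomaly does not affect it at leading order, since isolated energies carry no weight in (3).

Several questions remain open. We have not removed the logarithm from (4), although it is absent from the limiting curve. We have not excluded small secondary maxima at values of $\Lambda$ that tend to zero with $\sigma$, and we give no rate of convergence in (5). The proofs use a nearest-neighbour chain and uniform Markovian dephasing. They do not cover strong disorder, higher dimensions or relaxation at finite temperature, and the examples in [7,12] show that uniqueness of the optimum cannot hold for every network.

## *References:*

[1] P. Rebentrost, M. Mohseni, I. Kassal, S. Lloyd, A. Aspuru-Guzik, *New J. Phys.* **11**, 033003 (2009).

[2] M.B. Plenio, S.F. Huelga, *New J. Phys.* **10**, 113019 (2008).

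[3] S. Lloyd, M. Mohseni, A. Shabani, H. Rabitz, 'The quantum Goldilocks effect: on the convergence of timescales in quantum transport,' arXiv:1111.4982 (2011).

[4] H. Haken, G. Strobl, *Z. Phys.* **262**, 135 (1973).

[5] D.J. Thouless, S. Kirkpatrick, *J. Phys. C* **14**, 235 (1981).

[6] S. Hoyer, M. Sarovar, K.B. Whaley, *New J. Phys.* **12**, 065041 (2010); arXiv:0910.1847.

[7] M. Žnidarič, M. Horvat, *Eur. Phys. J. B* **86**, 67 (2013); arXiv:1207.5952.

[8] J.M. Moix, M. Khasin, J. Cao, *New J. Phys.* **15**, 085010 (2013); arXiv:1306.5790.

[9] Y. Zhang, G.L. Celardo, F. Borgonovi, L. Kaplan, *Phys. Rev. E* **96**, 052103 (2017); arXiv:1706.09524.

[10] A.R. Coates, B.W. Lovett, E.M. Gauger, *New J. Phys.* **23**, 123014 (2021).

[11] J. Fröhlich, J. Schenker, *J. Math. Phys.* **57**, 023305 (2016); arXiv:1506.01921.

[12] A.R. Coates, B.W. Lovett, E.M. Gauger, *Phys. Chem. Chem. Phys.* **25**, 10103 (2023).

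[13] V.L. Berezinskii, *Sov. Phys. JETP* **38**, 620 (1974).

[14] A.A. Gogolin, V.I. Mel'nikov, E.I. Rashba, *Sov. Phys. JETP* **42**, 168 (1975).

[15] M. Avellaneda, A.J. Majda, *Commun. Math. Phys.* **138**, 339 (1991).

[16] R. Carmona, *J. Funct. Anal.* **51**, 229 (1983). For the discrete form, see B. Simon, 'Orthogonal polynomials with exponentially decaying recursion coefficients,' *CRM Proc. Lecture Notes* **42**, 453 (2007).

[17] H. Kunz, B. Souillard, *Commun. Math. Phys.* **78**, 201 (1980).

[18] C. Shubin, R. Vakilian, T. Wolff, *Geom. Funct. Anal.* **8**, 932 (1998).

[19] M. Abramowitz, I.A. Stegun, *Handbook of Mathematical Functions*, National Bureau of Standards (1964), Chapter 5.

[20] A. Prékopa, *Acta Sci. Math. (Szeged)* **34**, 335 (1973).
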